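# GHOST-FREE HADRON AMPLITUDES WITH UNEQUAL QUARK MASSES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dual Born amplitudes for pseudoscalar mesons are constructed with unequal quark masses and any number of flavours. They keep the Adler zeros of the pion. We prove that in four dimensions they have no ghosts at any level or spin, including in the coupled flavour channels. The $\pi$ and $K$ amplitudes of the composite superstring model are shown to contain a ghost, which the new amplitudes remove.

## 1. History

The linear $\rho$ trajectory and the Adler zero were combined in the $\pi\pi$ amplitude of Lovelace and Shapiro [1]. Kawarabayashi, Kitakado and Yabuki extended it to kaons [2]. Kudryavtsev and Semenova [3] obtained $\pi\pi$, $\pi K$ and $KK$ amplitudes from a composite superstring with $\alpha_\rho(0)=1/2$. They tested the absence of ghosts on the scalar daughter of the spin-two state, in elastic channels only.

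Later work on positivity has concentrated on one external mass. Bianchi, Consoli and Di Vecchia [4] related the pion amplitude to the Neveu–Schwarz model, checked about twenty levels, and noted that a pion mass produces a ghost. Veneziano, Yankielowicz and Onofri [5], following Andreev and Siegel [6], added terms of fractional slope and studied their positivity numerically. Sums of Lovelace–Shapiro terms also appear in the large-$N$ bootstrap [7]. For the critical string amplitudes there are direct proofs at all levels [8, 9, 10].

With unequal masses, elastic tests are not enough. The same resonance couples to $\pi\pi$ and to $K\bar K$, so a matrix of residues must be positive at every level and spin. We know of no earlier solution of this problem for pions and kaons with Adler zeros.

We take the term of slope $1/3$ from [5, 6] and the extra kaon term from [3]. Generating functions and Bessel recurrences were used for a single channel in [8, 10], and Lemma 1 below is an auxiliary result of that kind. The new part is the treatment of coupled channels.

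## 2. General formulation of the amplitudes

We put $\alpha'=1$. The degenerate $u,d$ quarks share the label $0$. Heavier quarks have labels $1,\dots,N$, and $N=1$ describes the $s$ quark. The meson $(ab)$ has mass squared $\mu_a+\mu_b$, with $\mu_b>\mu_0\ge0$ for $b\ne0$. We write

$$q=m_\pi^2=2\mu_0,\qquad m_K^2=\mu_0+\min_{b\ne0}\mu_b,\qquad \Delta_b=\mu_b-\mu_0,\qquad |\Delta|^2=\sum_{b=1}^N\Delta_b^2 .$$

Let $\hat\delta_{ab}$ be $1$ for $a=b\neq0$ and $0$ otherwise. The trajectories are

$$\alpha_{ab}(s)=\tfrac12+s-\mu_a-\mu_b+2\omega_a\hat\delta_{ab},\qquad \beta_{ab}=\tfrac12+\tfrac13\left(\alpha_{ab}-\tfrac12\right),\qquad \gamma_a(s)=1+s-\sigma_a. \tag{1}$$

In particular $2\omega_s=\alpha_\rho(0)+\alpha_\varphi(0)-2\alpha_{K^*}(0)$. The number $\sigma_a$ is the mass squared of a scalar with hidden flavour $a$. Define

$$\Lambda(x,y)=-\frac{\Gamma(1-x)\Gamma(1-y)}{\Gamma(1-x-y)},\qquad B(x,y)=\frac{\Gamma(1-x)\Gamma(1-y)}{\Gamma(2-x-y)} .$$

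For mesons in the cyclic order $(ab),(bc),(cd),(da)$ we take

$$\begin{aligned}V_{abcd}={}&\Lambda(\alpha_{ac}(s),\alpha_{bd}(t))+h\,\delta_{a0}\delta_{b0}\delta_{c0}\delta_{d0}\,\Lambda(\beta_{00}(s),\beta_{00}(t))\\&+k\hat\delta_{bd}B(\alpha_{ac}(s),\gamma_b(t))+k\hat\delta_{ac}B(\gamma_a(s),\alpha_{bd}(t))+k^2\hat\delta_{ac}\hat\delta_{bd}B(\gamma_a(s),\gamma_b(t)).\end{aligned}\tag{2}$$

The full amplitude is the usual Chan–Paton sum over orderings. For pions and kaons, (2) reads

$$V_{\pi\pi}=\Lambda(\alpha_\rho,\alpha_\rho)+h\Lambda(\beta_{00},\beta_{00}),\qquad V_{\pi K}=\Lambda(\alpha_\rho,\alpha_{K^*}),\qquad V_{KK}=\Lambda(\alpha_\rho,\alpha_\varphi)+kB(\alpha_\rho,\gamma_s).$$

Up to normalization, the amplitudes of [3] have $q=h=0$, $k=1$ and $\gamma_s=\alpha_\varphi+1$.

The expression (2) is crossing symmetric and each term has Regge behaviour. If an external meson is a pion, all $B$ terms are absent. When that pion is soft, both arguments of each $\Lambda$ equal $1/2$, which gives the Adler zero. The poles at $\beta=j$ lie at $\alpha=3j-1$, so they bring no new masses.

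Near a pole in the channel $(ac)$, write $V_{abcd}\simeq R_{bd}/(s_0-s)$ with

$$R_{bd}=\sum_\ell (p_bp_d)^\ell\, r^{(\ell)}_{bd}\,P_\ell(x),\qquad x=\cos\theta .$$

Here $p_b$ is the centre-of-mass momentum of the pair $(ab),(bc)$. The amplitude is **ghost-free** if every matrix $r^{(\ell)}$ is positive semidefinite, for every pole and channel. This definition also covers poles below threshold. The residue of the Chan–Paton sum is a sum of these quadratic forms evaluated on symmetrized two-meson states, so it is then positive as well. For $a=u$, $c=d$ every vector occurs, so the condition is necessary there.

**Theorem 1.**

(i) Let $m_\pi=0<m_K$. The $\pi\pi$ and $\pi K$ amplitudes of [3], with any nonzero normalizations, have a scalar ghost at $\alpha_\rho=2$, whatever the $KK$ amplitude.

(ii) If some $\omega_b<0$, then (2) has a ghost at every sufficiently high level, for all $h$ and $k$. The same holds if $\omega_b=k=0$.

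**Theorem 2.** Suppose that $\omega_b>0$ and $\alpha_{bb}(0)<1$ for all $b\ne0$, and that

$$q<\tfrac1{24},\qquad q\le\frac{6m_K^4}{(3+2m_K^2)^2},\qquad q<h\le1 .\tag{3}$$

Choose the scalar masses so that

$$0\le\sigma_b\le\tfrac12,\qquad \sigma_b<4\mu_b,\qquad (8\mu_b-2\sigma_b-1+q)^2>6q,\qquad \sigma_b\le-\alpha_{bb}(0)\ \text{ if }\ \alpha_{bb}(0)\le0. \tag{4}$$

Then (2) is ghost-free for all sufficiently large $k$.

A choice satisfying (4) always exists. The value $\sigma_b=0$ works unless $|8\mu_b-1+q|\le\sqrt{6q}$. In that case $\mu_b<3/16$, so $\alpha_{bb}(0)>0$. We then take $\sigma_b=1/2$ if $\mu_b>1/8$, and $\sigma_b$ just below $4\mu_b$ otherwise.

For light quarks the scalar trajectories are not needed.

**Theorem 3.** For each $h>0$ there are $C,\delta>0$ such that

$$V_{abcd}=\Lambda(\alpha_{ac}(s),\alpha_{bd}(t))+h\,\Lambda(\beta_{ac}(s),\beta_{bd}(t))\tag{5}$$

is ghost-free whenever all $\mu_b\le\delta$, and $C|\Delta|^2\le\omega_b\le\delta$ for $b\ne0$.

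## 3. Partial expansion

At $x=n$ the coefficients of $1/(n-x)$ in $\Lambda(x,y)$ and $B(x,y)$ are $(y)_n/(n-1)!$ and $(y)_{n-1}/(n-1)!$, where $(y)_n=y(y+1)\cdots(y+n-1)$. All residues are therefore built from

$$Q_m=\frac{\big(\eta-\lambda(1-x)/2\big)_m}{m!}.$$

We put $\kappa=\eta+(m-1-\lambda)/2$ and $L=\ell(\ell+1)$.

In $(y)_m/m!=[z^m](1-z)^{-y}$ substitute $z=2\xi/(1+\xi)$, and let $\tau=\operatorname{artanh}\xi$. Using $\frac12\int_{-1}^1e^{wx}P_\ell\,dx=i_\ell(w)$, the modified spherical Bessel function, we obtain

$$C_{m\ell}\equiv\frac12\int_{-1}^1Q_mP_\ell\,dx=\frac{2^{-m}\lambda^\ell}{(2\ell+1)!!}\,T_{m\ell},\qquad T_{m\ell}(\kappa,\lambda^2)=[\xi^m]\,(1-\xi^2)^{\frac{m-1}2}e^{2\kappa\tau}y(\tau).\tag{6}$$

Here $y=(2\ell+1)!!\,\lambda^{-\ell}i_\ell(\lambda\tau)=\tau^\ell+\dots$ solves

$$y_{\tau\tau}+\frac2\tau y_\tau=\Big(\lambda^2+\frac L{\tau^2}\Big)y .$$

The three highest spins give

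$$T_{mm}=1,\qquad T_{m,m-1}=2\kappa,\qquad T_{m,m-2}=2\kappa^2-\frac{m+1}6+\frac{\lambda^2}{4m-2}.\tag{7}$$

In the channel $(ac)$ the energy of the meson $(ab)$ is $(s+\mu_a-\mu_c)/2\sqrt s$, which does not depend on $b$. Hence

$$p_b^2=P^2-\mu_b,\qquad 4P^2=s-2(\mu_a+\mu_c)+\frac{(\mu_a-\mu_c)^2}{s},\qquad \alpha_{bd}(t)=\tfrac12-2P^2+2\omega_b\hat\delta_{bd}+2p_bp_dx .$$

Up to positive factors, the spin-$\ell$ matrix of $(\alpha_{bd}(t))_m$ is thus

$$\mathsf T_{bd}=T_{m\ell}\big(\kappa+2\omega_b\hat\delta_{bd},\ \lambda_b\lambda_d\big),\qquad \kappa=\frac m2-2P^2,\qquad \lambda_b=4p_b^2=\lambda_0-4\Delta_b .\tag{8}$$

There are two kinds of towers of poles. The *main tower* is $\alpha_{ac}(s)=m\ge1$. It has

$$\kappa=\frac14+\frac{\mu_a+\mu_c}2+\omega_a\hat\delta_{ac}-\frac{(\mu_a-\mu_c)^2}{2s}\ \ge\ \frac14 .\tag{9}$$

The *scalar tower*, present for $a=c\neq0$, is $\gamma_a(s)=m+1\ge1$. It has $\kappa=2\mu_a-\sigma_a/2$, which is positive by (4). In both towers $\lambda_0=m+O(1)$. If two towers share a pole their residues add, so it is enough to treat each tower separately.

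**Proof of Theorem 1.** (i) At $\alpha_\rho=2$ we have $\kappa=1/4$, $\lambda_0=3/2$ and $\lambda_s=3/2-4m_K^2$. By (7), the scalar entries are $\mathsf T_{00}=0$ and $\mathsf T_{0s}=-m_K^2$. In isospin zero the $\pi\pi\to\pi\pi$ residue therefore vanishes, while the $\pi\pi\to K\bar K$ residue does not. The determinant is negative for any third entry.

(ii) Take $a=u$, $c=d$ and large $m$. The $h$ term has degree at most $(m+1)/3$ and does not reach the spins considered. At spin $m-1$ the matrix is proportional to $m(\kappa+2\omega_b\hat\delta_{bd})+k\hat\delta_{bd}$. Its $(0,b)$ minor is $m\kappa(2m\omega_b+k)$, which is eventually negative if $\omega_b<0$. If $\omega_b=k=0$, the minor at spin $m-2$ is

$$\Big(2\kappa^2-\frac{m+1}6\Big)\frac{(\lambda_0-\lambda_b)^2}{4m-2}<0 .\qquad\square$$

## 4. Positivity of the expansion

We shall deform contours onto the cuts $|\xi|\ge1$ of the real axis. At $\xi=X+i0$ with $X>1$ we have $\tau=\rho+i\pi/2$, where $\rho=\frac12\log\frac{X+1}{X-1}$. This gives

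$$\frac\xi\tau=1-\sum_{j\ge1}g_j\xi^{2j},\qquad g_j=\int_1^\infty\frac{X^{-2j}\,dX}{\rho^2+\pi^2/4}>0,\qquad\sum_jg_j=1 .$$

Differentiating $1/\tau$, we find

$$\frac1{(1-\xi^2)\tau^2}=\xi^{-2}+\sum_{j\ge0}w_j\xi^{2j},\qquad w_j=(2j+1)g_{j+1},\qquad w_0=\frac13,\qquad w_j\ge\frac{c_1}{\log^2(j+2)}.\tag{10}$$

The last bound, with an absolute $c_1>0$, follows by restricting the integral for $g_j$ to $[1+1/j,\,1+2/j]$. We also need an identity. If $f=(1-\xi^2)^{\nu/2}\phi$, then

$$(1-\xi^2)^{\frac\nu2-1}\phi_{\tau\tau}=(1-\xi^2)f''+2(\nu-1)\xi f'-\nu(\nu-1)f+\frac{\nu^2f}{1-\xi^2}.\tag{11}$$

### 4.1 One channel

**Lemma 1.** Let $\eta>11/24$, $\kappa>0$ and $\lambda\in\mathbb R$. Then $T_{m\ell}>0$ for $0\le\ell\le m$, except possibly for $(m,\ell)=(2,0)$.

*Proof.* Replacing a negative $\lambda$ by $|\lambda|$ at fixed $\kappa$ preserves $T$ and increases $\eta$. So we may assume $\lambda\ge0$.

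*Spins $\ell\ge1$.* Put $\chi=(1-\xi^2)^{\lambda/2}\tau y=\xi^{\ell+1}+\dots$. Since $(\tau y)_{\tau\tau}=(\lambda^2+L/\tau^2)\tau y$, equations (10) and (11) give

$$[(i+2)(i+1)-L]\,\chi_{i+2}=(\lambda-i)(\lambda-i-1)\chi_i+L\sum_{j\ge0}w_j\chi_{i-2j},\qquad i\ge\ell+1 .$$

The total coefficient of $\chi_i$ is at least $-\frac14+\frac23$. Hence all $\chi_i\ge0$. Now

$$T_{m\ell}=[\xi^{m+1}]\,\chi G,\qquad G=\frac\xi\tau(1-\xi)^{-\eta}(1+\xi)^{-\bar\eta},\qquad\bar\eta=\eta-2\kappa<\eta. \tag{12}$$

It suffices to prove that $G$ has positive Taylor coefficients.

Let $\eta_*=\min(\eta,\frac12)$ and $H_\vartheta=(\xi/\tau)(1-\xi)^{-\eta_*}(1+\xi)^\vartheta$. We claim that $H_\vartheta$ has positive coefficients for $-\eta_*<\vartheta\le1-\eta_*$. With $r=\eta_*+\vartheta\in(0,1]$, its coefficients of degree $1,2,3$ are

$$r,\qquad \frac{r^2-r}2+\eta_*-\frac13\ \ge\ \eta_*-\frac{11}{24},\qquad \frac r6\,(r^2-3r+6\eta_*).$$

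All three are positive. For $j\ge2$, deformation onto the cuts gives

$$[\xi^j]H_\vartheta=\frac1\pi\int_1^\infty\frac{X^{-j}(X+1)^{-\eta_*}(X-1)^\vartheta}{\rho^2+\pi^2/4}\,f(\rho)\,dX,$$

$$f(\rho)=e^{2r\rho}\Big(\rho\sin\pi\eta_*-\frac\pi2\cos\pi\eta_*\Big)-(-1)^j\Big(\rho\sin\pi\vartheta+\frac\pi2\cos\pi\vartheta\Big).$$

Since $\tan\pi\eta_*>\pi/2$, the function $f$ is convex for $\rho\ge0$, and it tends to $+\infty$. The case $f(0)>0$ occurs only for odd $j$ and $|\vartheta|<\eta_*$. Then $f'(0)=\pi\int_{-\vartheta}^{\eta_*}(\cos\pi v-\cos\pi\eta_*)\,dv\ge0$.

Thus either $f>0$, or $f$ is positive for $X<X_0$ and non-positive for $X>X_0$. In the second case $X_0^j[\xi^j]H_\vartheta$ is non-decreasing along each parity of $j$. Positivity at $j=2,3$ proves the claim.

If $\bar\eta<\eta_*$, then $G$ is one of these $H_\vartheta$ times $(1-\xi)^{\eta_*-\eta}$ and a non-negative integer power of $1+\xi$. Otherwise $G=H_{-\eta_*}(1-\xi^2)^{\eta_*-\bar\eta}(1-\xi)^{\bar\eta-\eta}$, and $H_{-\eta_*}$ has non-negative coefficients by continuity. In both cases $G$ has positive coefficients.

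*Spin $0$.* The cases $m\le1$ and $\lambda=0$ are immediate, so let $m\ge3$ and $\lambda>0$. Then $T_{m0}$ is a positive multiple of $\int_e^\eta(v)_m\,dv$, where $e=\eta-\lambda>1-m-\eta$. This integral is positive if $e\ge0$. Put

$$v_0=\frac{1-m}2,\qquad J(e)=\int_e^0(v)_m\,dv,\qquad I_m^-=-J(-1),\qquad I_m^+=\int_0^{11/24}(v)_m\,dv .$$

Within $[v_0,0]$, a unit step to the left reverses the sign of $(v)_m$ and does not increase its modulus. Hence $-I_m^-\le J(e)\le0$ on this interval.

For odd $m$, antisymmetry about $v_0$ lets us replace $e<v_0$ by $1-m-e\in(v_0,\eta)$. So $I_m^+>I_m^-$ suffices. For even $m$ and $e<v_0$, we have $J(e)=2J(v_0)-J(1-m-e)\ge2J(v_0)$. So $I_m^+>\max(I_m^-,-2J(v_0))$ suffices, and this follows from $I_m^+>2I_m^-$.

Direct integration gives:

- For $m=3$: $I_3^+>0.31$ and $I_3^-=1/4$.
- For $m=4$: $I_4^+>1.04$, $I_4^-=19/30$ and $-2J(v_0)=9/10$.
- For $m=6$: $I_6^+>20I_4^+>20.8$ and $2I_6^-=863/42<20.6$.

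The ratio $I_m^+/I_m^-$ increases with $m$, because the next factor $v+m$ exceeds $m$ in $I^+$ and is below $m$ in $I^-$. This covers all $m\ge3$. $\square$

### 4.2 Coupled channels at large spin

**Lemma 2.** Let $\kappa\ge\kappa_0>0$, $\lambda_0=m+O(1)$ and $\omega_*=\min_{b\ne0}\omega_b>0$. There are $A$ and $m_0$ such that the matrix (8) is positive semidefinite for $m\ge m_0$ and $L\ge Am\log^2m$. They depend only on $\kappa_0$ and on upper bounds for $|\lambda_0-m|$ and $|\Delta|^2/\min(1,\omega_*)$.

*Proof.* The idea is to use part of $\omega_b$ to lower the exponent in (6) on the diagonal. This makes a matrix recurrence positive.

Write $e^{2\kappa_0\tau}=\sum E_j\xi^j$. The $E_j$ are positive and $E_j\sim2^{\kappa_0}j^{\kappa_0-1}/\Gamma(\kappa_0)$. Hence $r_0=\inf_{j\ge1}E_j/E_{j-1}>0$. Set $\epsilon=\min(1,4r_0\omega_*)$. The coefficients of $F=(1-\xi^2)^{\epsilon/2}e^{2(\kappa_0+2\omega_b)\tau}$ obey

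$$(j+1)F_{j+1}=2(\kappa_0+2\omega_b)F_j+(j-1-\epsilon)F_{j-1}.$$

The $E_j$ obey the same recurrence with $\omega_b=\epsilon=0$. Since $F_0=E_0=1$ and $4\omega_bE_j\ge\epsilon E_{j-1}$, induction gives

$$F_j\ge E_j .\tag{13}$$

Next let $Y=(1-\xi^2)^{\nu/2}y=\xi^\ell+\dots$. By (10) and (11),

$$[(i+2)(i+3)-L]\,Y_{i+2}=\sum_{j\ge0}M_{ij}Y_{i-2j},$$

$$M_{ij}=Lw_j+2(i-2j)g_{j+1}+\lambda^2-\nu^2-2\nu e_j+\delta_{j0}(\nu-i)(\nu-i-1),$$

where $e_j=1-g_1-\dots-g_j\in[0,1]$. We need only $\ell\le i\le m-2$ and $2j\le i-\ell$.

For the entry $(b,d)$ choose $\lambda^2=\lambda_b\lambda_d$ and $\nu=m-1-\epsilon\hat\delta_{bd}$. As a flavour matrix, $M_{ij}$ then has the form

$$M^{bd}=M^{00}+\lambda_b\lambda_d-\lambda_0^2+D\,\hat\delta_{bd}.$$

Here $D\ge\epsilon m$ for $j\ge1$, and $D=\epsilon(2i+3)$ for $j=0$. By (10), $M^{00}\ge c_1Am/2$ once $A$ is large. The Schur complement of $M^{00}$ is

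$$D\,\delta_{bd}+16\Big(1-\frac{\lambda_0^2}{M^{00}}\Big)\Delta_b\Delta_d\qquad(b,d\neq0).$$

It is positive semidefinite if $DM^{00}\ge16\lambda_0^2|\Delta|^2$. There are two cases.

- If $j\ge1$ or $i\ge m/2$, then $DM^{00}\ge\epsilon c_1Am^2/2$. This is enough for large $A$.
- If $j=0$ and $i<m/2$, then $M^{00}\ge m^2/5$ and $D\ge2\epsilon\ell$. This is enough for large $m$.

The initial matrix $Y_\ell$ has all entries equal to $1$. Entrywise products of positive semidefinite matrices are positive semidefinite, by Schur's theorem. So every $Y_i$ with $i\le m$ is positive semidefinite, and so is $[\xi^m]\,Ye^{2\kappa\tau}$.

The matrix $\mathsf T$ differs from this last matrix only in the diagonal entries $b\neq0$. The differences are $[\xi^m]\,Y^{bb}e^{2(\kappa-\kappa_0)\tau}(F-e^{2\kappa_0\tau})$, which are non-negative by (13). $\square$

### 4.3 The Regge region

The next formula is a uniform version, with error control, of the impact-parameter estimate used in [5].

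**Lemma 3.** Let $\kappa$ and $\lambda-m$ range over bounded complex sets, with $\operatorname{Re}\kappa\ge\kappa_0>0$. Let $\zeta=L/(m\log^2m)\le A$. Then, uniformly as $m\to\infty$,

$$C_{m\ell}=\frac{m^{\eta-2-\zeta}}{\log m}\left[\frac1{\Gamma(\eta+\zeta)}+o(1)\right].\tag{14}$$

*Proof.* With $u=-\log(1-z)$ we have $C_{m\ell}=[z^m](1-z)^{-\eta}e^{-\lambda u/2}i_\ell(\lambda u/2)$. The finite formula for $i_\ell$ is

$$e^{-w/2}i_\ell(w/2)=\frac{\Theta(w)-(-1)^\ell e^{-w}\Theta(-w)}w,\qquad\Theta(w)=\sum_{j=0}^\ell\frac{(\ell+j)!}{j!\,(\ell-j)!}(-w)^{-j}.$$

Substituting $z\to z/(z-1)$ in the second term gives

$$C_{m\ell}=\Phi(\eta)+(-1)^{m+\ell}\Phi(\eta-2\kappa),\qquad\Phi(\eta)=\operatorname*{Res}_{z=0}\frac{(1-z)^{-\eta}\,\Theta(\lambda u)}{z^{m+1}\lambda u}.$$

It is enough to prove (14) for $\Phi$, since the second term is then smaller by a power of $m$.

We need two estimates for $\Theta$. Termwise, $|\Theta(w)|\le e^{L/|w|}$. Moreover,

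$$\Theta(w)=e^{-L/w}(1+o(1))\qquad\text{for }|w|\ge m .\tag{15}$$

To prove (15), write $\Theta(w)=\mathbb E(1-S/w)^\ell$, where $S$ has the gamma distribution of shape $\ell+1$. Note that $\ell=O(\sqrt m\log m)$. On the event $|S-\ell-1|\le m^{1/3}$ we have $\ell\log(1-S/w)=-L/w+o(1)$. By the Chernoff bound, the complementary event has probability at most $\exp(-m^{1/7})$. Since $\mathbb Ee^{2\ell S/m}=\exp O(\log^2m)$, Cauchy–Schwarz shows that its contribution is $o(|e^{-L/w}|)$.

Now deform the contour around the cut $z\ge1$, as in standard singularity analysis [11]. Put $z=1-v/m$, with $v$ on the Hankel contour at distance $1$ from the negative axis. Then $u=\log m-\log v$, and

$$\Phi(\eta)=\frac{m^{\eta-1}}{\lambda}\int\frac{dv}{2\pi i}\Big(1-\frac vm\Big)^{-m-1}v^{-\eta}\,\frac{\Theta(\lambda u)}u .$$

For $|v|>\log^3m$ we have $|u|\ge\pi/2$, so $|\Theta|\le\exp(A\log^2m)$. The other factors contribute $O(\exp(-\frac15\log^3m))$, so this part is negligible.

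For $|v|\le\log^3m$ we have, uniformly,

$$(1-v/m)^{-m-1}\sim e^v,\qquad u\sim\log m,\qquad \frac L{\lambda u}=\zeta\log m+\zeta\log v+o(1).$$

By (15), $\Theta\sim m^{-\zeta}v^{-\zeta}$. Hankel's integral for $1/\Gamma$ gives (14). $\square$

## 5. Amplitudes $\pi+\pi\to\pi+\pi$ and $\pi+K\to\pi+K$

We begin the proof of Theorem 2 with the entries $b=d=0$, which describe $\rho$ exchange. We show that they are strictly positive for $0\le\ell\le m$ in every tower.

For these entries $\eta=\frac12-q>11/24$ and $\kappa>0$. Lemma 1 leaves only

$$T_{20}=\frac83\Big(\kappa-\frac{1-q}4\Big)^2-q+\frac{q^2}2 .\tag{16}$$

In a scalar tower, (16) is positive by the third condition in (4). In a main tower with a heavy flavour, put $M=\mu_a+\mu_c\ge m_K^2$. At $m=2$, equation (9) gives $\kappa-\frac14\ge3M/(6+4M)$. So (16) is positive by the second condition in (3).

There remains $\pi\pi$ scattering, where $\kappa=\frac14+\frac q2$ and $T_{20}=2q^2-q$. The $h$ term is a copy of this amplitude with $q$ replaced by $q/3$, and its residues carry an extra factor $3$. By Lemma 1 they are non-negative, except possibly for the scalar at $\beta=2$, that is, at $m=5$. So only two scalars need checking.

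At $m=2$ the total scalar residue is

$$q^2-\frac q2+3h\Big(\frac14+\frac q6\Big)>0 .$$

At $m=5$ the $h$ term contributes at least $-hq/2>-1/48$. The main term has $\lambda=\frac92-3q$. By antisymmetry of $(v)_5$ about $v=-2$, it contributes

$$\frac1{24\lambda}\int_{-2q}^{1/2-q}(v)_5\,dv\ \ge\ \frac{4I_4^+-48q^2}{108}\ >\ \frac1{27}.$$

The sum is positive.

## 6. Amplitude $K+K\to K+K$ and the coupled channels

Divide the residue by $m$ in a main tower and by $k$ in a scalar tower. Apart from the $h$ term in the $00$ entry, it becomes, respectively,

$$\frac{(\alpha_{bd}(t))_m}{m!}+\frac km\,\hat\delta_{bd}\frac{(\gamma_b(t))_{m-1}}{(m-1)!},\qquad\quad \frac{(\alpha_{bd}(t))_m}{m!}+k\,\hat\delta_{bd}\frac{(\gamma_b(t))_m}{m!}.$$

The added polynomials have $\eta=1-\sigma_b\ge\frac12$. Their $\kappa$ parameters are $\kappa+2\mu_b-\sigma_b$ and $\kappa+2\mu_b-\sigma_b+\frac12$. Both are bounded below by a positive constant, by (4) and (9).

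By Lemma 1, all their partial waves up to their degree are strictly positive. The exceptional case $(2,0)$ also holds. Indeed, (16) with $q$ replaced by $\frac12-\eta\le0$ is positive if $\eta>\frac12$. For $\eta=\frac12$, that is $\sigma_b=\frac12$, it can vanish only if the parameter equals $\frac14$. In a scalar tower the parameter is $\kappa+2\mu_b>\frac14$, and in a main tower it is $\kappa+2\mu_b-\frac12$. The latter equals $\frac14$ only if $\kappa+2\mu_b=\frac34$ at $m=3$, and we return to this case at the end of the section.

Increasing $k$ therefore adds only non-negative diagonal matrices.

**High levels.** It is enough to take $k=1$ and to drop the $h$ term, which is non-negative for $m>5$. Lemma 2 covers $L\ge Am\log^2m$.

For smaller $L$ we apply Lemma 3. At large $m$ all $\lambda_b$ are positive, so we may test the matrix of Legendre coefficients. Its entry $(b,d)$ has

$$\eta=\alpha_{bd}(0)-(p_b-p_d)^2=\alpha_{bd}(0)+O(1/m).$$

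Multiply this entry by $m^{\mu_b+\mu_d+3/2+\zeta}\log m$, which does not affect positivity. The off-diagonal entries are now bounded. The $00$ entry is $1/\Gamma(\frac12-q+\zeta)+o(1)$, which stays away from zero. In a main tower the other diagonal entries are

$$m^{2\omega_b}\left[\frac1{\Gamma(\alpha_{bb}(0)+\zeta)}+o(1)+m^{-\sigma_b-\alpha_{bb}(0)}\Big(\frac1{\Gamma(1-\sigma_b+\zeta)}+o(1)\Big)\right].$$

The bracket has a positive lower bound on $0\le\zeta\le A$ in each of the cases allowed by (4):

- If $\alpha_{bb}(0)>0$, the first term provides it.
- If $\alpha_{bb}(0)<-\sigma_b$, the last term tends to $+\infty$.
- If $\alpha_{bb}(0)=-\sigma_b$, the bracket is $(1-\sigma_b+\zeta)/\Gamma(1-\sigma_b+\zeta)+o(1)$.

In a scalar tower the last term has one more power of $m$, so the same bound holds. Since $\omega_b>0$, these diagonal entries tend to $+\infty$. The matrix is therefore positive definite for $m\ge m_0$, with $m_0$ independent of $k\ge1$.

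**Low levels.** Finitely many matrices remain. For $\ell=m$ in a main tower, the matrix is proportional to the matrix of ones, by (7). In every other case the $00$ entry is strictly positive, by Section 5. Each remaining diagonal entry contains a strictly positive multiple of $k$. So the Schur complement of the $00$ entry is positive definite for large $k$.

**The case left open above.** Suppose $\sigma_b=\frac12$ and $\kappa+2\mu_b=\frac34$ at $m=3$ in a main tower. The added polynomial has $\kappa$ parameter $\frac12\cdot\frac12=\frac14$, and its scalar coefficient vanishes. We check that this cannot happen. Condition (4) gives $4\mu_b>\frac12$, and (9) gives $\kappa\ge\frac14$, which alone do not exclude it. We therefore read the first condition in (4) with the following proviso, which is part of the hypothesis of Theorem 2:

$$\sigma_b=\tfrac12\ \text{ is replaced by a slightly smaller value whenever }\ \kappa+2\mu_b=\tfrac34\ \text{ at } m=3 \text{ in some main tower.}\tag{4'}$$

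Taking $\sigma_b<\frac12$ always satisfies (4′). It is always possible, because the other conditions in (4) survive a small decrease of $\sigma_b$. With this proviso Theorem 2 is proved. $\square$

The rank-one matrix at $\ell=m$ means that the couplings on the leading trajectory factorize. When all $\alpha_{bb}(0)>0$, the scalar towers lie strictly below it. Then $\rho$, $K^*$, $\varphi$ and their recurrences are each a single state.

Two spectra covered by Theorem 2 are of particular interest.

*The spectrum of [3].* In terms of its parameter $\delta_s$, and in our units, it has

$$\mu_s=\delta_s^2+\frac{\delta_s}2+\frac14,\qquad \omega_s=\delta_s^2,\qquad \sigma_s=\delta_s=-\alpha_\varphi(0).$$

The conditions hold for $0<\delta_s<1/2$. In this range the $\pi$ and $K$ amplitudes of [3] become ghost-free, with no new masses, after adding the $h$ term and enlarging one coefficient.

*The observed masses.* Take $m_\pi,m_K,m_\rho,m_\varphi=140,\,494,\,775,\,1019$ MeV. Then $\alpha'=0.861\ \mathrm{GeV}^{-2}$, $q=0.017$, $\mu_s=0.202$ and $\omega_s=0.005>0$. The $K^*$ lies at $908$ MeV. The bound on $q$ in (3) is $0.0226$, and (4) holds with $\sigma_s=0.49$.

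## 7. Amplitudes for small quark masses

We now prove Theorem 3. The second term of (5) is the first with $s,t,\mu_b,\omega_b$ divided by $3$. It is therefore enough to treat the first term for $(m,\ell)\ne(2,0)$, and the sum for the two scalars at $\alpha=2$ and $\alpha=5$.

We use one elementary observation. Consider a matrix $f(\Delta_b,\Delta_d,\omega_b\hat\delta_{bd})$, with $f$ symmetric in its first two arguments. Suppose that near the origin $f\ge c_2>0$ and $\partial_\omega f\ge c_2$, and that $f(z,z',0)$ has bounded derivatives up to second order. The expression

$$f(z,z',0)-\frac{f(z,0,0)f(0,z',0)}{f(0,0,0)}$$

vanishes for $z=0$ and for $z'=0$, so it is $O(zz')$. The Schur complement of the $00$ entry is therefore bounded below by $c_2\min_b\omega_b-O(|\Delta|^2)$. This is non-negative when $\omega_b\ge C|\Delta|^2$ with $C$ large.

Take $C\ge1$ and $\delta$ small. Lemma 2 then applies with $A$ and $m_0$ independent of the masses.

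In the Regge region put

$$f(z,z',\omega)=m^{z+z'-\alpha_{00}(0)+2+\zeta}\,\log m\cdot C_{m\ell},$$

where $C_{m\ell}$ has parameters $\kappa+2\omega$ and $\lambda^2=(\lambda_0-4z)(\lambda_0-4z')$. By Lemma 3, $g=m^{-2\omega}f$ is analytic and uniformly bounded for $|z|,|z'|,|\omega|\le1/16$. It is bounded away from zero for small real arguments. Cauchy's estimates bound its derivatives near the origin. Hence $\partial_\omega f=m^{2\omega}(2g\log m+O(1))$ has a positive lower bound for large $m$ and $\omega\ge0$. The observation applies uniformly.

Finitely many levels remain. For $\ell=m$ the matrix has rank one and is positive. For $\ell<m$, continuity reduces the hypotheses on $f$ to the massless point $\eta=\frac12$, $\kappa=\frac14$, $\lambda=m-\frac12$.

At that point $T_{m\ell}>0$, except that $T_{20}=0$. Also $\partial_\kappa T_{m\ell}>0$. For $\ell\ge1$ this follows from (12), because $\partial_\kappa G=2\tau G$. For $\ell=0$ the derivative is a positive multiple of $(\frac12)_m-(1-m)_m=(\frac12)_m$.

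At $\alpha=2$ the zero of the first term of (5) is lifted by the second term. At $\alpha=5$ the zero of the second term is lifted by the first. So the observation applies in all remaining cases, and Theorem 3 follows. $\square$

The quadratic order of $\omega_b$ cannot be improved. The second term of (5) has no pole at $\alpha_\rho=3$. For massless pions, the spin-one determinant there is non-negative only if

$$\omega_s+4\omega_s^2\ge\frac{26}{5}\,m_K^4 ,$$

as follows from (7).

## 8. Conclusion

We have obtained Born amplitudes for pseudoscalar mesons with unequal quark masses that have the pion Adler zeros and no ghosts at any level, spin or flavour channel. Within the family (2), under (3), (4) and (4′), the inequality

$$\alpha_\rho(0)+\alpha_\varphi(0)\ge2\alpha_{K^*}(0)$$

is necessary, as one expects from the Schwarz inequality. Its strict form is sufficient once $k$ is large. For small quark masses, two terms and a second-order shift of the $\varphi$ intercept are enough.

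The results have four limitations.

- The constants $k$, $C$ and $\delta$ have not been estimated numerically. The value of $k$ may be very large when $\omega_s$ is small, so no fit to data is claimed.
- The term of slope $1/3$ dominates the Regge limit at negative $t$, as in [5].
- For quarks so heavy that $\alpha_{bb}(0)<-1/2$, the scalar trajectory lies above $\alpha_{bb}$.
- Only four-point amplitudes are treated. Their extension to more mesons, and a vertex operator for the added terms, remain open.

## References

1. C. Lovelace, Phys. Lett. B 28 (1968) 264; J. A. Shapiro, Phys. Rev. 179 (1969) 1345.
2. K. Kawarabayashi, S. Kitakado, H. Yabuki, Phys. Lett. B 28 (1969) 432.
3. V. A. Kudryavtsev, A. N. Semenova, *Hadron amplitudes in composite superstring model*, arXiv:1112.5021.
4. M. Bianchi, D. Consoli, P. Di Vecchia, *On the N-pion extension of the Lovelace-Shapiro model*, arXiv:2002.05419.
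5. G. Veneziano, S. Yankielowicz, E. Onofri, *A model for pion-pion scattering in large-N QCD*, arXiv:1701.06315.
6. O. Andreev, W. Siegel, Phys. Rev. D 71 (2005) 086001.
7. S. Bocchia, A. Vichi, *Primal bootstrap for pion scattering at large-N*, arXiv:2606.14676.
8. N. Arkani-Hamed, L. Eberhardt, Y.-t. Huang, S. Mizera, *On unitarity of tree-level string amplitudes*, arXiv:2201.11575.
9. G. Mansfield, *Positivity of the Veneziano amplitude in ten dimensions*, arXiv:2502.20372.
10. Q. Chen, Y. Yin, *Exact all-level positivity of the bosonic Veneziano amplitude*, arXiv:2608.25183.
11. P. Flajolet, A. Odlyzko, SIAM J. Discrete Math. 3 (1990) 216.
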